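\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Set}{\mathsf{Set}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\lfp}{\mathsf{lfp}}
\newcommand{\wf}{\mathsf{wf}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\tr}[1]{\xrightarrow{#1}}
\newcommand{\ntr}[1]{\stackrel{#1}{\nrightarrow}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Distributive Laws from Least and Well-Founded Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A biGSOS specification may combine lookahead in premises with complex terms in conclusions. Rot showed that monotone specifications of this kind induce distributive laws of monads over comonads, assuming preservation of weak pullbacks together with completeness or countability conditions. We give an exact criterion. For any behaviour functor with a conditionally complete order, a monotone specification extends to a distributive law if and only if it has a model over every coalgebra, and it then has a least extension. Weak pullbacks play no role. For labelled and weighted transition systems whose branching is bounded by an infinite cardinal, the criterion always holds, whatever the labels and the syntax. Finally, we admit negative premises. We show that the well-founded semantics is a distributive law for three-valued behaviour, and that it extends the specification whenever it is two-valued.
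\end{abstract}

\section{Introduction}

Rule formats for structural operational semantics give syntactic guarantees that a language is compositional. In the approach of Turi and Plotkin~\cite{TP97}, syntax is described by a functor $\Sigma$ and behaviour by a functor $B$. The guarantee comes from a \emph{distributive law} of the free monad $\Sigma^*$ over the cofree comonad $B^\infty$. Such a law determines a model on closed terms, and behavioural equivalence on that model is a congruence.

Two formats always produce a law: abstract GSOS, which permits complex terms in conclusions, and coGSOS, which permits lookahead in premises. A \emph{biGSOS specification} $\Sigma B^\infty \Rightarrow B\Sigma^*$ permits both, and need not produce one. The following rules, adapted from~\cite{Rot17}, show what can happen.
\begin{equation}\label{eq:intro}
\frac{}{k \tr{a} \sigma(k)}
\qquad\qquad
\frac{x \tr{a} x' \qquad x' \tr{a} x''}{\sigma(x) \tr{a} x''}
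\qquad\qquad
\frac{x \tr{a} x' \qquad x' \ntr{a}}{\sigma(x) \tr{a} x'}
\end{equation}
The first two rules have many models, since any transition of $\sigma(k)$ justifies itself. The first and third have none, since $\sigma(k)$ would move precisely when it does not.

Rot~\cite{Rot17} proved that \emph{monotone} specifications, which abstract from rules without negative premises, induce a distributive law through their least models. His Theorem~3 assumes that $B$ preserves weak pullbacks and is ordered by pointed DCPOs. His Theorem~6, which reaches transition systems, needs DCPOs only on countable sets. In exchange it assumes that $B$ and $\Sigma^*$ are countably accessible and that $\Sigma^*$ preserves countable sets. Whether preservation of weak pullbacks is needed is left open there.

We strengthen these results in three ways.
\begin{enumerate}
\item \emph{An exact criterion} (Theorem~\ref{thm:main}). Suppose that the order on $B$ has least elements and joins of \emph{bounded} chains, and that $B$ preserves them. Then a monotone specification extends to a distributive law if and only if it has a model over every coalgebra of arguments, and the least models form the least extension. The base category is arbitrary, and monotonicity is needed only pointwise. Weak pullbacks are not used, which settles the question above. Preservation of joins cannot be omitted (Example~\ref{ex:cont}).
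\item \emph{No conditions for transition systems} (Theorem~\ref{thm:lts}). For labelled or weighted transition systems with at most $\kappa$ successors per label, $\kappa$ any infinite cardinal, \emph{every} monotone specification extends to a law. The label set is arbitrary, and $\Sigma$ is any functor with a free monad. In~\cite{Rot17} the branching, the labels and the signature are countable, and arities are finite. We also remove weak pullbacks from the general theorem on accessible functors (Theorem~\ref{thm:acc}).
\item \emph{Negative premises} (Theorem~\ref{thm:wf}). For specifications whose positive and negative premises can be evaluated separately, the well-founded semantics is a distributive law for the functor $B\times B$ of certain and possible behaviour. When the two components agree, it is a law for $B$ that extends the specification.
\end{enumerate}

The main difficulty is to show that flattening a term of terms preserves behaviour. In~\cite{Rot17} this rests on a lemma about similarity, which is where weak pullbacks enter. We instead build the models on terms and on terms of terms \emph{simultaneously}. Flattening is then a homomorphism at every stage, and no simulations are needed. The same argument works for alternating fixed points, which is what lets us treat negative premises.

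\paragraph{Related work}
The closest work is~\cite{Rot17}, from which we take the construction of a lifting by least fixed points. All comparisons and numbering refer to that version; we have not been able to consult the later journal version~\cite{Rot19}. Klin and Nachy\l{}a~\cite{KN14} defined when a law extends a biGSOS specification, and proved the extension problem undecidable. Staton~\cite{Staton08} treats positive tyft/tyxt rules by categorical logic; as noted in~\cite{KN14}, this yields distributive laws for such rules. For transition systems given by ntyft/ntyxt rules, congruence on closed terms is known in the two-valued case~\cite{BG96} and the three-valued case~\cite{vG17}. The contribution of Theorem~\ref{thm:wf} is the distributive law, for general behaviour functors. Our fixed point tools are classical: Beki\'c's lemma~\cite{Bekic}, the alternating fixed point~\cite{VG93}, and approximators~\cite{DMT00}. Computing a well-founded model in layers is the subject of the splitting theorems of~\cite{VGD06}. Lemma~\ref{lm:small} adapts Koubek's use of almost disjoint families for set functors~\cite{Koubek71}.

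\paragraph{Structure of the paper}
Section~\ref{sec:prelim} sets up specifications and liftings, and Section~\ref{sec:order} orders and fixed points. The exact criterion is proved in Section~\ref{sec:main}. Section~\ref{sec:size} deals with cardinality bounds, and Section~\ref{sec:neg} with negative premises.

\paragraph{Notation}
We abbreviate $\Sigma^*$ to $T$. For coalgebras $c\colon X\to BX$ and $d\colon Y\to BY$, we write $h\colon c\to d$ when $h\colon X\to Y$ is a homomorphism, that is, $Bh\circ c=d\circ h$. The unique coalgebra on the initial object $0$ is denoted by $!$. The functors $\pow$, $\pow_f$ and $\pow_\kappa$ form all subsets, finite subsets, and subsets of size at most $\kappa$. The image of $U$ under $h$ is $h[U]$. An ordinal is the set of its predecessors.

\section{Specifications, liftings and distributive laws}\label{sec:prelim}

We phrase both specifications and distributive laws in terms of coalgebras, so that they make sense even when $B$ has no cofree comonad. See~\cite{Klin11} for background. Throughout, $\Sigma$ and $B$ are endofunctors on a locally small category $\C$ with finite products and coproducts.

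\subsection{Monads and liftings}

We assume that each functor $\Sigma(-)+X$ has an initial algebra $[\iota_X,\eta_X]\colon \Sigma TX+X\to TX$. This map is an isomorphism, and $(T,\eta,\mu)$ is the free monad on $\Sigma$, where $\mu_X\circ\iota_{TX}=\iota_X\circ\Sigma\mu_X$. We put $j=\iota\circ\Sigma\eta\colon\Sigma\Rightarrow T$, so that $\iota_X=\mu_X\circ j_{TX}$.

A \emph{lifting} of this monad assigns to each coalgebra $c$ on $X$ a coalgebra $Lc$ on $TX$, such that
\[
\eta_X\colon c\to Lc, \qquad \mu_X\colon LLc\to Lc, \qquad Th\colon Lc\to Ld \ \text{ whenever } h\colon c\to d .
\]
Its \emph{operational model} is $L(!)$.

The cofree comonad exists if each functor $B(-)\times X$ has a final coalgebra $\langle\theta_X,\epsilon_X\rangle$, with carrier $B^\infty X$. This is the case for accessible functors on $\Set$. Each coalgebra $c$ on $X$ then has a unique $c^\infty\colon c\to\theta_X$ with $\epsilon_X\circ c^\infty=\id$. Liftings correspond bijectively to distributive laws $\lambda\colon TB^\infty\Rightarrow B^\infty T$ of monad over comonad~\cite{TP97,Klin11}, by
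\[
Lc=\pi_{TX}\circ\lambda_X\circ Tc^\infty, \qquad\text{where } \pi=B\epsilon\circ\theta .
\]

In $\Set$, two states are \emph{behaviourally equivalent} if some homomorphism identifies them. The usual congruence property does not depend on the comonad.

\begin{lemma}\label{lm:cong}
If $\C=\Set$, behavioural equivalence on the operational model of a lifting is a congruence.
\end{lemma}
\begin{proof}
Let $m=L(!)$. Coalgebras have all colimits, so behavioural equivalence is the kernel of a single homomorphism $q\colon m\to d$. We must show that $Tq(s)=Tq(t)$ implies that $\mu_0(s)$ and $\mu_0(t)$ are equivalent. Form the pushout of $\mu_0\colon Lm\to m$ and $Tq\colon Lm\to Ld$. Its leg out of $m$ identifies $\mu_0(s)$ and $\mu_0(t)$.
\end{proof}

\subsection{Specifications and their models}

\begin{definition}
A \emph{specification} $\rho$ consists of a map $\rho_c\colon\Sigma X\to BTX$ for each coalgebra $c$ on $X$, such that $BTh\circ\rho_c=\rho_d\circ\Sigma h$ whenever $h\colon c\to d$. We refer to this equation as \emph{naturality}. A lifting $L$ \emph{extends} $\rho$ if $Lc\circ j_X=\rho_c$ for all $c$.
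\end{definition}

If $B^\infty$ exists, specifications are the same as biGSOS specifications $r\colon\Sigma B^\infty\Rightarrow BT$. The mutually inverse translations are
\[
\rho_c=r_X\circ\Sigma c^\infty \qquad\text{and}\qquad r_X=BT\epsilon_X\circ\rho_{\theta_X}.
\]
Since $Lc\circ j_X=\pi_{TX}\circ\lambda_X\circ j_{B^\infty X}\circ\Sigma c^\infty$, the lifting extends $\rho$ exactly when $\pi T\circ\lambda\circ jB^\infty=r$. This is the notion of extension in~\cite[Definition~13]{KN14}. Thus, whenever $B^\infty$ exists, ``lifting'' may be read below as ``distributive law''.

For coalgebras $c$ on $X$ and $f$ on $TX$, define a coalgebra on $TX$ by
\begin{equation}\label{eq:phi}
\varphi_c(f)=[B\mu_X\circ\rho_f,\ B\eta_X\circ c]\circ[\iota_X,\eta_X]^{-1}.
\end{equation}
It applies the rules once, evaluating premises in $f$, and lets variables behave as in $c$. A \emph{model over $c$} is a fixed point of $\varphi_c$. The models over $!$ are the \emph{supported models} of~\cite{Rot17}.

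\begin{lemma}\label{lm:ext}
A lifting $L$ extends $\rho$ if and only if $Lc$ is a model over $c$ for every $c$.
\end{lemma}
\begin{proof}
We always have $Lc\circ\eta_X=B\eta_X\circ c$. If $L$ extends $\rho$, then
\[
Lc\circ\iota_X=Lc\circ\mu_X\circ j_{TX}=B\mu_X\circ LLc\circ j_{TX}=B\mu_X\circ\rho_{Lc},
\]
so $Lc$ is a model. Conversely, if $Lc$ is a model, naturality for $\eta_X\colon c\to Lc$ gives
\[
Lc\circ j_X=B\mu_X\circ\rho_{Lc}\circ\Sigma\eta_X=B\mu_X\circ BT\eta_X\circ\rho_c=\rho_c. \qedhere
\]
\end{proof}

\section{Ordered functors and fixed points}\label{sec:order}

This section introduces the order-theoretic assumption on $B$, and the induction principle used in the later proofs.

A poset is \emph{conditionally complete} if it has a least element $\bot$ and every nonempty chain with an upper bound has a join. It is \emph{complete} if every chain has a join. A subset is \emph{admissible} if it contains $\bot$ and is closed under joins of bounded nonempty chains.

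\begin{definition}\label{def:order}
An \emph{order} on $B$ is a preorder $\sqsubseteq$ on each set $\C(X,BY)$ such that copairing and all maps $f\mapsto Bh\circ f\circ k$ are monotone. The ordered functor $B$ is \emph{(conditionally) complete} if each $\C(X,BY)$ is a (conditionally) complete poset, and the maps $f\mapsto Bh\circ f\circ k$ preserve $\bot$ and joins of bounded nonempty chains.
\end{definition}

On $\Set$ we always obtain the order pointwise from preorders on the sets $BY$ for which each $Bh$ is monotone, as in~\cite{HJ04,Rot17}.

\begin{example}
The DCPO-ordered functors of~\cite{Rot17} are complete: each $BY$ is a pointed DCPO, and each $Bh$ preserves directed joins and $\bot$. One of them is $(\pow-)^A$, for labelled transition systems with arbitrary branching. Applying such a functor pointwise gives a complete functor on any presheaf category. The functors $(\pow_f-)^A$ and $(\pow_\kappa-)^A$ are conditionally complete, but not complete if $A\neq\emptyset$.
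\end{example}

\begin{example}\label{ex:monoid}
A \emph{continuous monoid} is a commutative monoid $M$ that is a DCPO with least element $0$, and in which addition preserves directed joins in each argument. Infinite sums are joins of finite partial sums. Since $m\sqsubseteq m+m'$, the set $M$ is directed and has a greatest element $\top$.

For an infinite cardinal $\kappa$, let $\M_\kappa X$ be the set of functions $\phi\colon X\to M$ whose support $\supp(\phi)=\{x\mid\phi(x)\neq0\}$ has size at most $\kappa$. Put $\M_\kappa h(\phi)(y)=\sum_{h(x)=y}\phi(x)$. Joins of bounded chains are computed pointwise and commute with sums, so $(\M_\kappa-)^A$ is conditionally complete.

Taking $M=\{0,1\}$ with disjunction gives $\pow_\kappa$. Other choices are $[0,\infty]$, with addition or with supremum, and $\{0,1,\infty\}$ with $1+1=\infty$. For the last one, $\M_\kappa$ does not preserve weak pullbacks (cf.~\cite{GS01}). Indeed, $1+1=1+\infty$, but no $2\times2$ matrix has row sums $1,1$ and column sums $1,\infty$.
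\end{example}

If $B$ is conditionally complete, then for every $h\colon X\to Y$ the relation
\[
H_h=\{(f,g)\mid h\colon f\to g\}\subseteq\C(X,BX)\times\C(Y,BY)
\]
is admissible, because both sides of $Bh\circ f=g\circ h$ preserve the relevant joins.

A \emph{prefixed point} of $F$ is an element $x$ with $F(x)\sqsubseteq x$. The following lemma combines fixed point induction with the triangular case of Beki\'c's lemma.

\begin{lemma}\label{lm:fix}
Let $P$ and $Q$ be conditionally complete posets, and let $F\colon P\to P$ be monotone with a prefixed point. (Such a point always exists if $P$ is complete.)
\begin{enumerate}
\item $F$ has a least prefixed point $\lfp F$. It is a fixed point, and it belongs to every admissible set closed under $F$.
\item Let $G\colon P\times Q\to Q$ be monotone, put $p=\lfp F$, and suppose that $q=\lfp\,G(p,-)$ exists. Then $(p,q)$ belongs to every admissible set closed under $(x,y)\mapsto(F(x),G(x,y))$.
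\end{enumerate}
\end{lemma}
\begin{proof}
Put $x_0=\bot$ and $x_{\beta+1}=F(x_\beta)$, and take joins at limit ordinals. By induction the sequence is increasing and lies below every prefixed point. Hence the joins exist if there is a prefixed point, and also if $P$ is complete. The sequence is eventually constant, and it stays inside any admissible set closed under $F$. This proves~1.

For~2, note that $(p,q)$ is a fixed point of the given map. If $(x,y)$ is a prefixed point, then $p\sqsubseteq x$. Hence $G(p,y)\sqsubseteq G(x,y)\sqsubseteq y$, and so $q\sqsubseteq y$. Thus $(p,q)$ is the least prefixed point, and~1 applies in $P\times Q$.
\end{proof}

\section{Distributive laws for bounded specifications}\label{sec:main}

We now determine which monotone specifications extend to a lifting.

\begin{definition}
A specification $\rho$ is \emph{monotone} if $c\sqsubseteq d$ implies $\rho_c\sqsubseteq\rho_d$, for coalgebras $c,d$ on a common carrier. It is \emph{bounded} if $\varphi_c$ has a prefixed point for every coalgebra $c$.
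\end{definition}

If $\rho$ is monotone, then $\varphi_c(f)$ is monotone in both $c$ and $f$.

The monotonicity condition of~\cite{Rot17} implies ours. It asks that $r_X$ send pairs related by the $\Sigma$-lifting of similarity on $B^\infty X$ to pairs related by $\sqsubseteq$. By~\cite[Lemma~3]{Rot17}, which holds for every ordered functor, $c\sqsubseteq d$ implies that $c^\infty(x)$ is simulated by $d^\infty(x)$ for all $x$. Hence $r_X\circ\Sigma c^\infty\sqsubseteq r_X\circ\Sigma d^\infty$.

The next lemma describes one application of the rules, and needs no order. Part~(b) appears in the proof of~\cite[Theorem~1]{Rot17}. Part~(c) is the key step: the variables of $TTX$ are given the behaviour that has \emph{just been computed} on $TX$.

\begin{lemma}\label{lm:step}
Let $\rho$ be a specification and $c$ a coalgebra on $X$.
\begin{enumerate}
\item[(a)] $\eta_X\colon c\to\varphi_c(f)$ for every coalgebra $f$ on $TX$.
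\item[(b)] If $h\colon c\to d$ and $Th\colon f\to g$, then $Th\colon\varphi_c(f)\to\varphi_d(g)$.
\item[(c)] If $\mu_X\colon f\to g$ and $e=\varphi_c(g)$, then $\mu_X\colon\varphi_e(f)\to e$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part~(a) is immediate from~\eqref{eq:phi}. For the others, it suffices to check the homomorphism equation after precomposing with $\eta$ and with $\iota$.

In~(b), let $Y$ be the carrier of $d$. After $\eta_X$, both sides equal $B\eta_Y\circ d\circ h$. After $\iota_X$, naturality for $Th\colon f\to g$ gives
\[
BTh\circ B\mu_X\circ\rho_f=B\mu_Y\circ BTTh\circ\rho_f=B\mu_Y\circ\rho_g\circ\Sigma Th=\varphi_d(g)\circ Th\circ\iota_X .
\]

In~(c), both sides equal $e$ after $\eta_{TX}$. After $\iota_{TX}$, naturality for $\mu_X\colon f\to g$ gives
\begin{align*}
B\mu_X\circ B\mu_{TX}\circ\rho_f
&=B\mu_X\circ BT\mu_X\circ\rho_f
=B\mu_X\circ\rho_g\circ\Sigma\mu_X\\
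&=e\circ\iota_X\circ\Sigma\mu_X
=e\circ\mu_X\circ\iota_{TX}. \qedhere
\end{align*}
\end{proof}

We compare liftings by putting $L\sqsubseteq L'$ when $Lc\sqsubseteq L'c$ for all $c$.

\begin{theorem}\label{thm:main}
Let $B$ be conditionally complete and $\rho$ a monotone specification. The following are equivalent:
\begin{enumerate}
\item some lifting of the monad $T$ extends $\rho$;
\item $\rho$ has a model over every coalgebra;
\item $\rho$ is bounded.
\end{enumerate}
In that case $c\mapsto\overline{c}=\lfp\,\varphi_c$ is the least lifting that extends $\rho$, and its operational model is the least supported model.
\end{theorem}
\begin{proof}
Lemma~\ref{lm:ext} shows that 1 implies~2, and 2 trivially implies~3. Assume~3. Then $\overline c$ exists by Lemma~\ref{lm:fix}. We check the three conditions on a lifting.

First, $\eta_X\colon c\to\overline c$ by Lemma~\ref{lm:step}(a), since $\overline c=\varphi_c(\overline c)$.

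Second, let $h\colon c\to d$. By Lemma~\ref{lm:step}(b), the admissible relation $H_{Th}$ is closed under $\varphi_c\times\varphi_d$. By Lemma~\ref{lm:fix}(2) it contains $(\overline c,\overline d)$, that is, $Th\colon\overline c\to\overline d$.

Third, for coalgebras $g$ on $TX$ and $f$ on $TTX$, put
\[
F(g)=\varphi_c(g), \qquad G(g,f)=\varphi_{F(g)}(f).
\]
Both maps are monotone. We have $\lfp F=\overline c$ and $G(\overline c,-)=\varphi_{\overline c}$, whose least fixed point is $\overline{\overline c}$. By Lemma~\ref{lm:step}(c), the admissible relation $\{(g,f)\mid\mu_X\colon f\to g\}$ is closed under $(g,f)\mapsto(F(g),G(g,f))$. Lemma~\ref{lm:fix}(2) therefore gives $\mu_X\colon\overline{\overline c}\to\overline c$.

This lifting extends $\rho$ by Lemma~\ref{lm:ext}. By the same lemma, any other extension $L$ makes $Lc$ a fixed point of $\varphi_c$, so $\overline c\sqsubseteq Lc$.
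\end{proof}

For complete functors, boundedness is automatic by Lemma~\ref{lm:fix}. We obtain~\cite[Theorem~3]{Rot17} without the assumption on weak pullbacks.

\begin{corollary}\label{cor:complete}
If $B$ is complete, every monotone specification has a least extension to a lifting, and hence to a distributive law if $B^\infty$ exists. If $\C=\Set$, behavioural equivalence on the least supported model is a congruence.
\end{corollary}

Since no comonad is required, the corollary applies directly to $(\pow-)^A$.

The existence of joins is not enough for Theorem~\ref{thm:main}: the functor has to preserve them.

\begin{example}\label{ex:cont}
Let $VX$ be the set of finitely supported functions $w$ from $\pow_fX$ to the ordinal $\omega+\omega$ such that, for each $U$,
\[
w(U)<\omega \qquad\text{or}\qquad w(U)\geq\omega+|U| .
\]
Put $Vh(w)(U')=\max\{w(U)\mid h[U]=U'\}$, with $\max\emptyset=0$. This is a finitary functor, because $|h[U]|\leq|U|$. Let $BX=(X+\{\bot\})\times VX$, ordered flatly in the first component and pointwise in the second. Each $BX$ is conditionally complete, since the allowed values at $U$ are well-ordered. Each $Bh$ is monotone and preserves $\bot$.

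A state $x$ thus has at most one successor $x'$, and weights $w_x$. Put $w_{x'}=0$ if there is no successor. Let $s$ add one to the positive finite ordinals and fix all others. We specify two unary operators:
\begin{itemize}
\item $\tau(x)$ has successor $\sigma(\tau(x))$ and weights $w_x$;
\item $\sigma(x)$ has no successor and weights $\max(w_x,\ s\circ w_{x'})$.
\end{itemize}
This specification is monotone. It is natural because $s$ is monotone and $s(0)=0$.

A model over any coalgebra can be defined by recursion on terms. The only circular equation is
\[
w_{\sigma(\tau(t))}=\max(w_t,\ s\circ w_{\sigma(\tau(t))}).
\]
It is solved by taking $\max(w_t(U),\omega+|U|)$ on the support of $w_t$, and $0$ elsewhere. Moreover, on that support every solution is infinite, and hence at least $\omega+|U|$.

Nevertheless no lifting $L$ extends the specification. For $n\geq1$, let $c_n$ be the coalgebra on $\{x,1,\dots,n\}$ with no successors, whose only nonzero weight is $w_x(\{1,\dots,n\})=1$. There is a homomorphism $c_n\to c_1$ that fixes $x$. In $Lc_n$, the largest weight of $\sigma(\tau(x))$ is at least $\omega+n$. Homomorphisms preserve the largest weight of a state, so the same holds in $Lc_1$ for every $n$. No ordinal below $\omega+\omega$ has this property.
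\end{example}

\section{Liftings under cardinality bounds}\label{sec:size}

In this section $\C=\Set$ and $\kappa$ is an infinite cardinal. We give two situations in which every monotone specification extends to a lifting, although $B$ need not be complete.

\subsection{Labelled and weighted transition systems}

For finite branching, boundedness can fail: \cite[Section~5]{Rot17} gives three positive rules whose least model is infinitely branching. Every infinite bound behaves differently. The reason is the following property of set functors.

\begin{lemma}\label{lm:small}
Let $F\colon\Set\to\Set$ be a functor. Suppose that $Z\subseteq F\kappa$ has size at most $\kappa$ and is closed under $Fk$ for every $k\colon\kappa\to\kappa$. Then each $t\in Z$ lies in the image of $F(n\hookrightarrow\kappa)$ for some ordinal $n<\kappa$.
\end{lemma}
\begin{proof}
We first choose functions $g_\xi\colon\kappa\to\kappa$ for $\xi<\kappa^+$, any two of which agree only on a bounded subset of $\kappa$. Take $g_0$ arbitrarily. For $\xi>0$, list the earlier functions, with repetitions if necessary, as $(g^\beta)_{\beta<\kappa}$. Choose $g_\xi(n)$ outside $\{g^\beta(n)\mid\beta\leq n\}$, which has size less than $\kappa$. Then $g_\xi$ and $g^\beta$ can agree only below $\beta$.

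Fix a bijection $\langle-,-\rangle\colon\kappa\times\kappa\to\kappa$ and put $k_\xi(n)=\langle n,g_\xi(n)\rangle$. All $Fk_\xi(t)$ lie in $Z$, so $Fk_\xi(t)=Fk_\zeta(t)$ for some $\xi\neq\zeta$. Define $q\langle n,m\rangle=n$ if $m=g_\xi(n)$, and $q\langle n,m\rangle=0$ otherwise. Then $q\circ k_\xi=\id$, so $t=F(q\circ k_\zeta)(t)$. The map $q\circ k_\zeta$ has bounded image, and thus factors through some $n<\kappa$.
\end{proof}

\begin{theorem}\label{thm:lts}
Let $B=(\M_\kappa-)^A$ for any set $A$ and any continuous monoid $M$; for instance, $B=(\pow_\kappa-)^A$. Let $\Sigma$ be any functor on $\Set$ with a free monad. Then every monotone specification is bounded. Hence it has a least extension to a distributive law $TB^\infty\Rightarrow B^\infty T$, whose operational model is the least supported model.
\end{theorem}
\begin{proof}
The functor $B$ is accessible and conditionally complete. By Theorem~\ref{thm:main}, it suffices to construct a prefixed point of $\varphi_c$ for a given coalgebra $c$ on $X$.

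For a set $U$ of size at most $\kappa$, let $\top_U$ have weight $\top$ on $U$ and $0$ elsewhere. We use the facts
\[
\M_\kappa h(\top_U)=\top_{h[U]}, \qquad
\supp(\M_\kappa h(\phi))=h[\supp(\phi)], \qquad
\phi\sqsubseteq\top_U \iff \supp(\phi)\subseteq U .
\]

\emph{Step 1: the rules on a full tree.} Put $Y=TX$ and define a functor $\Omega N=Y\times(A\times N)^*$. The set $\Omega\kappa$ carries the coalgebra
\[
o(y,u)(a)=\top_{\{(y,\,u(a,n))\,\mid\, n<\kappa\}},
\]
where $u(a,n)$ is the word $u$ followed by the letter $(a,n)$. Let $i\colon Y\to\Omega\kappa$ send $y$ to $(y,\varepsilon)$, with $\varepsilon$ the empty word. For $w\in\Sigma Y$ and $a\in A$, put
\[
Z(w,a)=\supp\bigl(\rho_o(\Sigma i(w))(a)\bigr)\subseteq T\Omega\kappa .
\]
This set has size at most $\kappa$.

Given $k\colon\kappa\to\kappa$, define $o^k$ like $o$, with $(a,k(n))$ in place of $(a,n)$. Then $o^k\sqsubseteq o$ and $\Omega k\colon o\to o^k$, and $\Omega k\circ i=i$. Naturality and monotonicity give
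\[
BT\Omega k\bigl(\rho_o(\Sigma i(w))\bigr)=\rho_{o^k}(\Sigma i(w))\sqsubseteq\rho_o(\Sigma i(w)).
\]
So $Z(w,a)$ is closed under $T\Omega k$. By Lemma~\ref{lm:small}, each $t\in Z(w,a)$ comes from $T\Omega n$ for all sufficiently large $n<\kappa$.

For each $w$ and $a$, choose an injection $\nu\colon Z(w,a)\to\kappa$, and for each $t\in Z(w,a)$ an element $t^\circ\in T\Omega(\nu(t))$ that maps to $t$. To do so, enumerate $Z(w,a)$ in order type at most $\kappa$. At each step fewer than $\kappa$ values have been used, while $\kappa$ values are large enough.

\emph{Step 2: choosing successors.} We define a function $e\colon Y\times A\times\kappa\to Y$. For a variable $y=\eta_X(x)$, let $e(y,a,-)$ be any function whose image contains $\eta_X[\supp(c(x)(a))]$.

For the other elements of $Y$ we use recursion on $n<\kappa$. The values $e(-,-,m)$ with $m<n$ determine a map $e_n\colon\Omega n\to Y$ by
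\[
e_n(y,\varepsilon)=y, \qquad e_n(y,u(a,m))=e(e_n(y,u),a,m).
\]
We put
\[
e(\iota_X(w),a,n)=
\begin{cases}
\mu_X(Te_n(t^\circ)) & \text{if } n=\nu(t) \text{ for some } t\in Z(w,a),\\
\iota_X(w) & \text{otherwise.}
\end{cases}
\]
Once $e$ is defined, the same clauses give a map $e_\kappa\colon\Omega\kappa\to Y$ that extends every $e_n$.

\emph{Step 3: the prefixed point.} Let $p(y)(a)=\top_{\{e(y,a,n)\,\mid\, n<\kappa\}}$. Then $e_\kappa\colon o\to p$ and $e_\kappa\circ i=\id$. By naturality,
\[
\varphi_c(p)(\iota_X(w))=B\mu_X(\rho_p(w))=B(\mu_X\circ Te_\kappa)\bigl(\rho_o(\Sigma i(w))\bigr).
\]
The support of this behaviour at label $a$ consists of the elements
\[
\mu_X(Te_\kappa(t))=\mu_X(Te_{\nu(t)}(t^\circ))=e(\iota_X(w),a,\nu(t)), \qquad t\in Z(w,a).
\]
Hence $\varphi_c(p)\sqsubseteq p$ on the image of $\iota_X$. On variables, the inequality holds by the choice of $e$.
\end{proof}

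\subsection{Accessible functors}

For general $B$ a restriction on the syntax remains necessary, but weak pullbacks can again be dropped. Call a set \emph{small} if it has size at most $\kappa$, and a coalgebra small if its carrier is. A functor $F$ is \emph{$\kappa^+$-accessible} if each element of $FX$ comes from $FX_0$ for a small subset $X_0\subseteq X$. For $\kappa=\aleph_0$, the next result strengthens~\cite[Theorem~6]{Rot17}.

\begin{theorem}\label{thm:acc}
Let $B$ be an ordered functor whose restriction to small sets is DCPO-ordered. Suppose that $B$ and $T$ are $\kappa^+$-accessible and that $T$ preserves small sets. Then every monotone specification has a least extension to a distributive law, whose operational model is the least supported model.
\end{theorem}
\begin{proof}
For small coalgebras, the proof of Theorem~\ref{thm:main} involves only small carriers and maps between them. So $\overline c=\lfp\,\varphi_c$ exists for small $c$, and the three conditions on a lifting hold for small coalgebras.

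Let $c$ be any coalgebra on $X$. Every small subset of $X$ lies in a small subcoalgebra: add, for each element $x$, a small subset from which $c(x)$ comes, and repeat this $\omega$ times. Hence every element of $TX$ comes from a small subcoalgebra. So does every element of $TTX$, since it comes from a small set of elements of $TX$.

Write $t\in TX$ as $Th(t_0)$, where $h\colon c_0\to c$ and $c_0$ is small, and put
\[
Lc(t)=BTh(\overline{c_0}(t_0)).
\]
This is independent of the choices. We may assume $X\neq\emptyset$. The maps in two presentations of $t$ then factor through the inclusion $i\colon c_1\to c$ of a nonempty small subcoalgebra. Since $i$ is a split mono, $Bi$ and $Ti$ are injective. Thus both factors are homomorphisms, and they send the two chosen elements to the same $t_1$. Both values equal $BTi(\overline{c_1}(t_1))$.

It follows that $Lc=\overline c$ for small $c$, and that $Th\colon Lc\to Ld$ for every $h\colon c\to d$. Let $h\colon c_0\to c$ with $c_0$ small. Lemma~\ref{lm:step}(b) gives
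\[
\varphi_c(Lc)\circ Th=BTh\circ\overline{c_0}=Lc\circ Th,
\]
and we also have
\[
B\mu\circ LLc\circ TTh=BTh\circ B\mu\circ\overline{\overline{c_0}}=BTh\circ\overline{c_0}\circ\mu=Lc\circ\mu\circ TTh .
\]
The maps $Th$ are jointly surjective, and so are the maps $TTh$. Hence $Lc$ is a model over $c$, which gives $\eta_X\colon c\to Lc$, and moreover $\mu_X\colon LLc\to Lc$. So $L$ is a lifting, and it extends $\rho$ by Lemma~\ref{lm:ext}.

If $L'$ is another extension, then $\overline{c_0}\sqsubseteq L'c_0$ for small $c_0$. Therefore $Lc\circ Th\sqsubseteq BTh\circ L'c_0=L'c\circ Th$, and $L\sqsubseteq L'$.
\end{proof}

\begin{example}
In contrast to Theorem~\ref{thm:lts}, the assumption that $T$ preserves small sets cannot be removed here. Take $\kappa=\aleph_0$ and $BX=\pow_\kappa X\times(\omega_1+\{\bot\})$. The second component is a \emph{colour}, ordered flatly. The signature has constants $k_\beta$ for $\beta<\omega_1$, a constant $k$, and a unary operator $\sigma$.

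The constant $k_\beta$ has colour $\beta$ and no successors. The terms $k$ and $\sigma(x)$ have colour $\bot$. The only successor of $k$ is $\sigma(k)$. The successors of $\sigma(x)$ are the $k_\beta$ with $\beta\leq\delta$, where $\delta$ is the supremum of all $\gamma+1$ such that colour $\gamma<\omega_1$ occurs exactly two steps from $x$. This is a monotone specification, and the other hypotheses of Theorem~\ref{thm:acc} hold. In a supported model, the ordinal $\delta$ belonging to $\sigma(k)$ would satisfy $\delta=\delta+1$.
\end{example}

\section{Distributive laws for negative premises}\label{sec:neg}

So far all specifications were monotone. Without monotonicity there may be no model, as~\eqref{eq:intro} shows. We therefore pass to \emph{pairs} of coalgebras on a common carrier, that is, coalgebras for $B\times B$. A pair $(l,u)$ with $l\sqsubseteq u$ describes behaviour that is certain and behaviour that is possible. It is \emph{total} if $l=u$. Throughout this section $B$ is conditionally complete.

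\begin{definition}
An \emph{approximator} of a specification $\rho$ is a family of maps $\alpha_{c,d}\colon\Sigma X\to BTX$, indexed by pairs of coalgebras $c,d$ on $X$, such that
\begin{enumerate}
\item $BTh\circ\alpha_{c,d}=\alpha_{c',d'}\circ\Sigma h$ whenever $h\colon c\to c'$ and $h\colon d\to d'$;
\item $\alpha_{c,d}$ is monotone in $c$ and antitone in $d$;
\item $\alpha_{c,c}=\rho_c$.
\end{enumerate}
Every map is a homomorphism $\bot\to\bot$, so $\alpha_{-,\bot}$ is a monotone specification. We call $\alpha$ \emph{bounded} if this specification is bounded.
\end{definition}

Boundedness is automatic if $B$ is complete, and also for the functors of Theorem~\ref{thm:lts}. A monotone specification has the approximator $\alpha_{c,d}=\rho_c$.

\begin{example}\label{ex:ntree}
Fix a signature with finite arities. An \emph{ntree rule} has the form
\[
\frac{\{z_i\tr{a_i}y_i\}_{i\in I}\qquad\{v_m\ntr{b_m}\}_{m\in J}}{\sigma(x_1,\dots,x_n)\tr{a}t}.
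\]
The variables $x_1,\dots,x_n$ and $y_i$ are pairwise distinct, and no others occur. Each $y_i$ is reached from one of $x_1,\dots,x_n$ by a finite chain of positive premises. The term $t$ is arbitrary.

Given a set of such rules, let $\alpha_{c,d}$ collect the conclusions under all valuations that satisfy the positive premises in $c$ and the negative ones in $d$. Conditions~2 and~3 are clear, where $\rho$ is the specification given by the rules. For condition~1, satisfying valuations compose with homomorphisms. They also lift along homomorphisms, by induction on the length of the chains, because a homomorphism preserves and reflects the absence of transitions with a given label.

We thus have a bounded approximator for $(\pow-)^A$. If there are at most $\kappa$ rules for each operator and label, we also have one for $(\pow_\kappa-)^A$, since the finitely many variables of a target each have at most $\kappa$ possible values.
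\end{example}

Fix a bounded approximator $\alpha$. For coalgebras $c$ on $X$ and $f,g$ on $TX$, put
\[
\varphi_c(f,g)=[B\mu_X\circ\alpha_{f,g},\ B\eta_X\circ c]\circ[\iota_X,\eta_X]^{-1},
\qquad
S_c(g)=\lfp\,\varphi_c(-,g).
\]
This fixed point exists, because a prefixed point of $\varphi_c(-,\bot)$ is also one of $\varphi_c(-,g)$. As a least prefixed point, $S_c(g)$ is monotone in $c$ and antitone in $g$. Hence $S_c\circ S_d$ is monotone, with prefixed point $S_c(\bot)$. The \emph{well-founded model} over $(c,d)$ is
\[
\wf(c,d)=(l,u), \qquad\text{where}\quad l=\lfp(S_c\circ S_d), \quad u=S_d(l).
\]
Note that $l=S_c(u)$. In Example~\ref{ex:ntree}, $\wf(!,!)$ is the usual pair of certain and possible transitions; see~\cite{vG17}.

The operators $S_c$ satisfy an analogue of Lemma~\ref{lm:step}.

\begin{lemma}\label{lm:stable}
Let $c$ be a coalgebra on $X$.
\begin{enumerate}
\item[(a)] $\eta_X\colon c\to S_c(f')$ for every coalgebra $f'$ on $TX$.
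\item[(b)] If $h\colon c\to d$ and $Th\colon f'\to g'$, then $Th\colon S_c(f')\to S_d(g')$.
\item[(c)] If $\mu_X\colon f'\to g'$ and $e=S_c(g')$, then $\mu_X\colon S_e(f')\to e$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part~(a) holds because $S_c(f')$ is a value of $\varphi_c$. The computations in Lemma~\ref{lm:step}(b) and~(c) use only the naturality of $\rho$ for $Th\colon f\to g$ and for $\mu_X\colon f\to g$, respectively. Here the same map is also a homomorphism $f'\to g'$. So they remain valid with $\alpha_{f,f'}$ and $\alpha_{g,g'}$ in place of $\rho_f$ and $\rho_g$.

For~(b), this shows that $H_{Th}$ is closed under $\varphi_c(-,f')\times\varphi_d(-,g')$, and Lemma~\ref{lm:fix}(2) applies.

For~(c), put $F(g)=\varphi_c(g,g')$ and $G(g,f)=\varphi_{F(g)}(f,f')$. The computation shows that $\mu_X\colon f\to g$ implies $\mu_X\colon G(g,f)\to F(g)$. Both maps are monotone, $\lfp F=e$, and $\lfp\,G(e,-)=S_e(f')$. Again Lemma~\ref{lm:fix}(2) applies.
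\end{proof}

\begin{theorem}\label{thm:wf}
Let $B$ be conditionally complete and $\alpha$ a bounded approximator of $\rho$.
\begin{enumerate}
\item The assignment $\wf$ is a lifting of the monad $T$ to $(B\times B)$-coalgebras. It is thus a distributive law of $T$ over $(B\times B)^\infty$, if that comonad exists. If $c\sqsubseteq d$ and $\wf(c,d)=(l,u)$, then $l\sqsubseteq u$.
\item If $\wf(c,c)$ is total for every $c$, say $\wf(c,c)=(Lc,Lc)$, then $L$ is a lifting to $B$-coalgebras that extends $\rho$.
\item If $\C=\Set$ and $\wf(!,!)$ is total, say $\wf(!,!)=(m,m)$, then $m$ is a supported model of $\rho$ on which behavioural equivalence is a congruence.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $(l,u)=\wf(c,d)$. Since $l=S_c(u)$ and $u=S_d(l)$, Lemma~\ref{lm:stable}(a) shows that $\eta_X$ is a homomorphism of pairs.

Let $h$ be a homomorphism from $(c,d)$ to $(c',d')$, and let $(l',u')=\wf(c',d')$. Applying Lemma~\ref{lm:stable}(b) twice shows that $H_{Th}$ is closed under $(S_c\circ S_d)\times(S_{c'}\circ S_{d'})$. By Lemma~\ref{lm:fix}(2), we have $Th\colon l\to l'$. One more application of Lemma~\ref{lm:stable}(b) gives $Th\colon u\to u'$.

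For the multiplication, let $(l_2,u_2)=\wf(l,u)$. For $g$ on $TX$ and $f$ on $TTX$, put
\[
F(g)=S_c(S_d(g)), \qquad G(g,f)=S_{F(g)}\bigl(S_{S_d(g)}(f)\bigr).
\]
The inner term $S_{S_d(g)}(f)$ is antitone in both $g$ and $f$, so $G$ is monotone. We have $\lfp F=l$ and $G(l,-)=S_l\circ S_u$, whose least fixed point is $l_2$. If $\mu_X\colon f\to g$, two applications of Lemma~\ref{lm:stable}(c) give
\[
\mu_X\colon S_{S_d(g)}(f)\to S_d(g) \qquad\text{and then}\qquad \mu_X\colon G(g,f)\to F(g).
\]
Lemma~\ref{lm:fix}(2) yields $\mu_X\colon l_2\to l$. Since $u=S_d(l)$ and $u_2=S_u(l_2)$, Lemma~\ref{lm:stable}(c) also yields $\mu_X\colon u_2\to u$. So $\wf$ is a lifting.

Suppose that $c\sqsubseteq d$. Then $l=S_c(u)\sqsubseteq S_d(u)$, and hence
\[
S_c(S_d(u))\sqsubseteq S_c(l)\sqsubseteq S_d(l)=u .
\]
Thus $u$ is a prefixed point of $S_c\circ S_d$, and $l\sqsubseteq u$. This proves~1.

If $\wf(c,c)=(l,l)$, then $l=S_c(l)=\varphi_c(l,l)$. Since $\alpha_{l,l}=\rho_l$, the coalgebra $l$ is a model of $\rho$ over $c$. Under the assumption of~2, the lifting $\wf$ restricts to total pairs, and the restriction extends $\rho$ by Lemma~\ref{lm:ext}.

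For~3, the preceding paragraph shows that $m$ is a supported model. Two states are behaviourally equivalent for $m$ exactly when they are for $(m,m)$. Now apply Lemma~\ref{lm:cong} to the lifting $\wf$.
\end{proof}

For a monotone specification with $\alpha_{c,d}=\rho_c$, we have $\wf(c,c)=(\overline c,\overline c)$. So part~2 contains the existence statement of Theorem~\ref{thm:main}. It also covers specifications that are not monotone.

\begin{example}
By Example~\ref{ex:ntree}, every set of ntree rules yields a distributive law for $B\times B$, where $B=(\pow_\kappa-)^A$ and $\kappa$ is large enough. This includes the first and third rules of~\eqref{eq:intro}. For these, the transition $\sigma(k)\tr{a}\sigma(k)$ is possible but not certain.

Now suppose that the rules are stratified by labels, a special case of stratification in the sense of~\cite{Groote93}. That is, labels have ordinal ranks, and in each rule the positive premises have rank at most that of the conclusion, while the negative premises have smaller rank. Then the transitions of $S_c(g)$ of rank at most $\beta$ depend only on the transitions of $g$ of rank below $\beta$. From $l=S_c(u)$ and $u=S_c(l)$, induction on $\beta$ gives $l=u$. Hence the rules extend to a distributive law for $B$ itself. An instance, with $a$ ranked below $b$, is
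\[
\frac{}{k\tr{a}\sigma(k)}
\qquad\qquad
\frac{x\tr{a}x'}{\sigma(x)\tr{a}\sigma(\sigma(x'))}
\qquad\qquad
\frac{x\tr{a}x'\qquad x'\ntr{a}}{\sigma(x)\tr{b}\sigma(\sigma(x'))}.
\]
The last rule combines lookahead, a negative premise and a complex conclusion. The specification is not GSOS, not coGSOS and not monotone.
\end{example}

\section{Future work}

For monotone specifications over conditionally complete functors, Theorem~\ref{thm:main} characterises the existence of a distributive law. The criterion is semantic. For finitely branching systems, where it can fail, it would be useful to have broad syntactic conditions that ensure it.

For specifications that are not monotone, Theorem~\ref{thm:wf} gives only a sufficient condition, and the approximator is extra data. Its choice matters. The approximator of Example~\ref{ex:ntree} for the rules
\[
\frac{}{k\tr{a}\sigma(k)}
\qquad\qquad
\frac{x\tr{a}x'\qquad x'\tr{a}x''}{\sigma(x)\tr{a}x'}
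\qquad\qquad
\frac{x\tr{a}x'\qquad x'\ntr{a}}{\sigma(x)\tr{a}x'}
\]
leaves $\sigma(k)\tr{a}\sigma(k)$ undetermined, although the specification they define is monotone. We do not know for which functors every specification has a most precise approximator.

\end{document}
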